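\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Existence of grain boundaries between hexagonal patterns in the Swift--Hohenberg and phase field crystal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar quadratic--cubic Swift--Hohenberg equation near onset. Its solutions are also steady states of the phase field crystal model. We prove that two differently oriented, stress-free hexagonal patterns are connected by a steady grain boundary when they have a common period along it. No symmetry is assumed, and the admissible pairs of orientations are dense. The result covers the whole parameter interval in which hexagons have lower energy than rolls and the uniform state, apart from a thin family of walls for which it covers the subcritical part of this interval. The wall is a perturbation of a minimizing heteroclinic of the amplitude equations. The proof needs neither uniqueness nor nondegeneracy of this heteroclinic.
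\end{abstract}

\section{Introduction}

When an isotropic planar medium without up--down symmetry becomes unstable at a finite wave number, the first pattern observed is usually hexagonal. Its orientation is arbitrary, so a large sample breaks up into grains separated by grain boundaries. The standard model is the steady Swift--Hohenberg equation
\begin{equation}\label{SH}
(1+\Delta)^2u=\mu u+\nu u^2-u^3,\qquad \x=(x,y)\in\R^2 .
\end{equation}
Its solutions are also steady states of the phase field crystal model \cite{EG}, which is widely used to simulate polycrystals. We ask whether \eqref{SH} has solutions which tend to a hexagonal pattern as $x\to-\infty$ and to a rotated copy of it as $x\to+\infty$.

For rolls there is a rigorous theory. Symmetric walls were constructed by Haragus and Scheel \cite{HS} and by Scheel and Wu \cite{SW} for $\nu=0$, and by Haragus and Iooss \cite{HI} for B\'enard--Rayleigh convection. Lloyd and Scheel \cite{LS} computed asymmetric walls, and pointed out that their existence depends on a phase matching equation which the normal form does not see. Iooss \cite{Io} treated the wall between orthogonal convection rolls, which has no reflection symmetry across the wall. He started from the amplitude system of \cite{BHI} and assumed a conjecture which yields transversality of its heteroclinic.

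Walls between hexagons have been studied through formal amplitude equations \cite{MNT,BV} and by numerical continuation \cite{SAKR}. Martine-La Boissoni\`ere, Choksi and Lessard \cite{MCL} gave computer-assisted proofs of steady states containing grain boundaries, in bounded periodic boxes and at particular parameter values. On the plane, Doelman, Sandstede, Scheel and Schneider \cite{DSSS} and Hilder and Jansen \cite{HJ} constructed moving fronts whose end states lie on a single hexagonal lattice. We know of no existence proof for a wall between two different hexagonal lattices on the plane, even in the symmetric case.

We give such a proof for \emph{coincidence walls}, that is, when the two crystals have a common period along the wall. The scheme is taken from \cite{Io}. Exact solutions with free parameters are attached at infinity by cut-off functions, as also in \cite{LS}. The remainder is sought in an exponentially weighted space, where the parameters make up for the defect of the linearized operator. A Lyapunov--Schmidt reduction then leaves a finite-dimensional equation. For hexagons three further ideas are needed.

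First, the heteroclinic has at least six complex components, coupled both competitively and cooperatively, and we do not know whether it is nondegenerate. We therefore prescribe its approximate Cauchy data at one point, at the price of a localized force. Minimality alone makes this forced problem invertible.

Second, the equation stating that the force vanishes contains pinning terms which we cannot compute. If the crystals at infinity are stress-free, this equation is a gradient, and we solve it by minimization. Variational reductions and the persistence of isolated sets of minimizers are classical tools \cite{AB,KS}.

Third, the strip carries critical modes which belong to neither crystal and could make the linearization singular. We pass to a multiple of the period for which the least stiff of these modes have no quadratic resonance. Including them in the minimization then stabilizes all the others.

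Section \ref{s:red} presents the amplitude equations and the result, Theorem \ref{main}. Section \ref{s:set} sets up the forced problem and inverts its linearization. Section \ref{s:est} compares the partial differential equation with the amplitude equations, and Section \ref{s:bif} solves the bifurcation equation. The Appendix constructs the hexagons and the minimizing heteroclinics.

\section{The reduced system}\label{s:red}

Changing the sign of $u$ if necessary, we take $\nu>0$ and set
\[
\nu=\tfrac{\sqrt3}{2}\e,\qquad \mu=m\e^2,\qquad u(\x)=\tfrac{\e}{\sqrt3}\,v(\kappa\x),
\]
where $\kappa$ is fixed in Lemma \ref{hex}. Then \eqref{SH} reads
\begin{equation}\label{eq}
\cL v=f(v),\qquad \cL=\e^{-2}(1+\kappa^2\Delta)^2,\qquad f(v)=mv+\tfrac12v^2-\tfrac13v^3 .
\end{equation}
Throughout, $m$ is fixed and
\begin{equation}\label{range}
-\frac2{45}<m<\frac{7+3\sqrt6}{10}.
\end{equation}
This is the interval on which, at leading order, hexagons have lower energy than rolls and the zero state (Appendix \ref{a:min}). We put $a=(1+\sqrt{1+20m})/10$, so that $m=5a^2-a$ and $\frac2{15}<a<\frac{4+\sqrt6}{10}$.

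The two crystals are given by unit vectors $k_j=(k_{j,x},k_{j,y})$ with
\[
k_1+k_2+k_3=0=k_4+k_5+k_6,\qquad \{\pm k_1,\pm k_2,\pm k_3\}\cap\{\pm k_4,\pm k_5,\pm k_6\}=\emptyset .
\]
We write $\langle\cdot\rangle$ for the mean of a doubly periodic function. The next lemma is proved in Appendix \ref{a:hex}.

\begin{lemma}\label{hex}
For small $\e$ there are $\kappa=1+O(\e^4)$ and a smooth solution $H^-$ of \eqref{eq}, with Fourier modes in $\Z k_1+\Z k_2$ and invariant under rotation by $\pi/3$, such that $H^-=2a\sum_{j\le3}\cos(k_j\cdot\x)+O(\e^2)$ in the periodic Sobolev space of order $8$, and
\begin{equation}\label{stress}
\big\langle (1+\kappa^2\Delta)H^-\;\partial_i\partial_lH^-\big\rangle=0,\qquad i,l\in\{x,y\}.
\end{equation}
\end{lemma}

Condition \eqref{stress} says that the crystal is stress-free. We denote by $H^+$ the rotated copy of $H^-$ with wave vectors $k_4,k_5,k_6$.

The line $x=0$ is a \emph{coincidence wall} if $k_{1,y},\dots,k_{6,y}\in q_0\Z$ for some $q_0>0$. We take $q_0$ maximal. Writing $k_{j,y}=n_jq_0$ and using $\sum_{j\le3}k_{j,y}^2=3/2$, we get
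\[
q_0^{-2}=4N/3,\qquad N=n_1^2+n_1n_2+n_2^2 .
\]
If $N/3$ is a perfect square, then $1/q_0$ is an integer and we call the wall \emph{tangential}. Otherwise $1/q_0$ is irrational. The constructions below concern non-tangential walls; Section \ref{s:tan} adapts them to tangential ones.

We work with functions of period $2\pi/q$ in $y$, where $q=q_0/M$ and $M$ is a positive integer. The critical wave vectors form the finite set
\[
K=\{k\in\R^2:\ |k|=1,\ k_y\in q\Z\}.
\]
Those closest to the direction of the wall are $\pm k_7,\pm k_8$, where
\[
k_7,k_8=\Big(\pm\sqrt{1-n_0^2q^2},\ n_0q\Big),\qquad n_0=\lfloor1/q\rfloor .
\]

\begin{lemma}\label{period}
One can choose $M$ so that the rotations of $k_7$ and $k_8$ by $\pm\pi/3$ do not belong to $K$.
\end{lemma}

\begin{proof}
Choose $M'$ such that the fractional part of $M'/q_0$ is at least $1/5$, and put $M=5M'$. Then $5$ does not divide $n_0$. The rotated vectors have second component $\frac q2(n_0\pm t)$, with
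\[
t^2=3(q^{-2}-n_0^2)=4NM^2-3n_0^2\equiv2n_0^2\pmod 5 .
\]
This integer is not a square modulo $5$, so $t$ is irrational.
\end{proof}

We fix such an $M$. In particular $k_7,k_8$ belong to neither crystal. Write $K=\{\pm k_1,\dots,\pm k_n\}$, $I=\{1,\dots,8\}$ and $d_j=4k_{j,x}^2$. Then
\begin{equation}\label{dj}
0<d_7=d_8<d_j\le4\qquad(j\ne7,8).
\end{equation}
We regard $\C^n$ as a real space with scalar product $Z\cdot\zeta=\operatorname{Re}\sum\overline{Z_j}\zeta_j$. For a function $Z:\R\to\C^n$ of the slow variable $X=\e x$, put
\[
(\cS Z)(\x)=\sum_{j=1}^nZ_j(\e x)e^{ik_j\cdot\x}+\text{c.c.},\qquad \rho=\sum_j|Z_j|^2,\qquad z=2\rho-m .
\]
Two unit vectors add up to a unit vector $k$ only if they are the rotations of $k$ by $\pm\pi/3$. Four unit vectors add up to zero only if they form two opposite pairs. Hence the coefficient of $e^{ik_j\cdot\x}$ in $f(\cS Z)$ is
\[
F_j(Z)=(|Z_j|^2-z)Z_j+Q_j(Z).
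\]
Here $Q_j$ is the product of the amplitudes of the two rotations of $k_j$ by $\pm\pi/3$, and is zero if these are not in $K$. For instance $Q_1=\overline{Z_2Z_3}$ and $Q_7=Q_8=0$. With $D=\operatorname{diag}(d_j)$, the reduced system is the familiar one \cite{MNT}:
\begin{equation}\label{red}
-DZ''=F(Z).
\end{equation}
For $j\notin I$, both factors of $Q_j$ have indices outside $I$. Thus the subspace $\C^I=\{Z_j=0\text{ for }j\notin I\}$ is invariant. On it $F=-\frac12\nabla V$, where
\[
V(Z)=-m\rho+\rho^2-\tfrac12\sum_j|Z_j|^4-2\operatorname{Re}(Z_1Z_2Z_3+Z_4Z_5Z_6).
\]
The crystals correspond to the equilibria
\[
A^-=(a,a,a,0,0,0,0,\dots),\qquad A^+=(0,0,0,a,a,a,0,\dots),
\]
and to their phase shifts $Z^\pm_\varphi=(e^{i\varphi_j}A_j^\pm)_j$, with $\varphi$ in the four-dimensional torus
\[
\mathbb T=\{\varphi\in(\R/2\pi\Z)^6:\ \varphi_1+\varphi_2+\varphi_3=0=\varphi_4+\varphi_5+\varphi_6\}.
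\]
Let $\sigma$ be the infimum of
\[
J(Z)=\int_\R\big(Z'\cdot DZ'+V(Z)-V(A^\pm)\big)\,dX
\]
over all $Z\in H^1_{\rm loc}(\R;\C^I)$ with $|Z_j|\to A_j^\pm$ as $X\to\pm\infty$. By a \emph{minimizer} we always mean a minimizer of this problem. Appendix \ref{a:min} proves the following.

\begin{proposition}\label{min}
(i) The real matrices $-F'(Z_\varphi^\pm)$ are symmetric and nonnegative. Their kernels are two-dimensional and consist of the phase variations.

(ii) Minimizers exist and solve \eqref{red}. Each has the form $Z_j=e^{i\varphi_j}A_j$ with constant phases, $(\varphi_1,\dots,\varphi_6)\in\mathbb T$, $A_1,\dots,A_6>0$ and $A_7,A_8\ge0$.

(iii) Every minimizer is a translate of a member of a family of minimizers which is compact in $C^1_{\rm loc}$ and satisfies, with uniform $C,\eta_0>0$,
\begin{equation}\label{decay}
|Z-Z^\pm_\varphi|+|Z'|\le Ce^{-\eta_0|X|}\qquad(\pm X\ge0).
\end{equation}
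\end{proposition}

We can now state the result.

\begin{theorem}\label{main}
Consider any coincidence wall and let $m$ satisfy \eqref{range}. If the wall is tangential, assume also $m<0$. There are $\e_0,\eta,C>0$ such that, for every $0<\e<\e_0$, equation \eqref{eq} has a smooth solution $v_\e$, of period $2\pi/q$ in $y$, with
\[
|v_\e(\x)-H^\pm(\x+\mathbf b_\pm)|\le Ce^{-\eta\e|x|}\qquad(\pm x\ge0)
\]
for some $\mathbf b_\pm\in\R^2$ depending on $\e$. Moreover, there are minimizers $Z^\e$ such that $\sup_{\R^2}|v_\e-\cS Z^\e|\to0$ as $\e\to0$.
\end{theorem}

\begin{remark}
Non-tangential walls are dense among all pairs of orientations. Identify the period lattice of each crystal with a multiple of $\Z[e^{i\pi/3}]$, and take $\alpha,\beta\equiv1\pmod3$ in this ring. Rotate the crystals so that $\alpha\beta$ in the first and $\alpha\overline\beta$ in the second point along the $y$ axis. These periods have equal length, and $3$ does not divide $N$. The arguments of such $\alpha,\beta$ are dense. So both the misorientation and the inclination of the wall can be approximated at will.
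\end{remark}

\begin{remark}
If $u$ solves \eqref{SH} with $\mu=\beta-3\varrho_0^2$ and $\nu=-3\varrho_0$, then $\varrho=\varrho_0+u$ is a steady state of the phase field crystal equation
\[
\varrho_t=\Delta\big((1+\Delta)^2\varrho-\beta\varrho+\varrho^3\big).
\]
The interval \eqref{range} becomes $37/15<\beta/\varrho_0^2<(57+18\sqrt6)/5\approx20.2$.
\end{remark}

\begin{remark}
The number $\e_0$ depends on the wall and on $m$. We do not treat incommensurate walls, or tangential walls with $m\ge0$, and we make no claim about stability in time. Remark \ref{r:per} gives cases in which one can take $M=1$.
\end{remark}

\section{Setting of the perturbed system}\label{s:set}

\subsection{The forced problem}

All minimizers take values in a fixed ball. Let $C_0$ be a Lipschitz constant of $D^{-1}F$ on this ball. Choose $0<\delta_0<1$ with $4\delta_0^2C_0<1$, and a smooth $\psi\ge0$ supported in $[-\delta_0,\delta_0]$ with $\int\psi=1$. Elements of $\Lambda=\C^I\times\C^I$ are written $s=(s_j,s_j')$ or $\lambda=(\lambda_j,\lambda_j')$. Define
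\[
\Pi Z=\Big(\int\psi Z_j\,dX,\ \int\psi'Z_j\,dX\Big)_{j\in I},\qquad
(\lambda\Psi)_j=\begin{cases}\lambda_j\psi+\lambda'_j\psi',&j\in I,\\0,&j\notin I,\end{cases}
\]
so that $\int\lambda\Psi\cdot Z\,dX=\lambda\cdot\Pi Z$. To fix the position of the wall we use the phase-invariant functions
\[
\ell(s)=\sum_{j=4}^6d_j|s_j|-c,\qquad \ell_1(s)=-\sum_{j=4}^6d_j\frac{\operatorname{Re}(\overline{s_j}s'_j)}{|s_j|}.
\]

\begin{lemma}\label{gauge}
(i) Let $\zeta:\R\to\C^I$ be the difference of two minimizers, or a solution of the linearization of \eqref{red} at a minimizer. If $\Pi\zeta=0$, then $\zeta=0$.

(ii) For a suitable $c>0$, the set $\cM$ of minimizers with $\ell(\Pi Z)=0$ is nonempty, is compact in $C^1_{\rm loc}$, and satisfies \eqref{decay} uniformly. On $\Pi\cM$ we have $s_4s_5s_6\ne0$ and $\ell_1>0$.
\end{lemma}

\begin{proof}
(i) We have $|\zeta''|\le C_0|\zeta|$ and $\int\psi\zeta=\int\psi\zeta'=0$. In the supremum norm on $[-\delta_0,\delta_0]$ this gives $\|\zeta\|\le2\delta_0\|\zeta'\|\le4\delta_0^2C_0\|\zeta\|$. So $\zeta$ vanishes there, and hence everywhere.

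(ii) For a member of the family in Proposition \ref{min}(iii), put $Y=\sum_{j=4}^6d_jA_j>0$. Then
\[
Y''=\sum_{j=4}^6(z-A_j^2)A_j-(A_4A_5+A_5A_6+A_6A_4).
\]
As $X\to-\infty$, we have $z\to a^2+a>0$ and $A_4,A_5,A_6\to0$, uniformly over the family. So there is a uniform $X_0$ such that $Y''>0$, and therefore $Y'>0$, on $(-\infty,X_0+1]$. By compactness and \eqref{decay}, there is a uniform $c>0$ with $Y\ge2c$ on $[X_0-1,\infty)$.

For the translate $Z(\cdot+t)$ we have $\ell=\int\psi\,Y(\cdot+t)-c$ and $\ell_1=\int\psi\,Y'(\cdot+t)$. Thus $\ell$ vanishes for exactly one $t$. This $t$ is less than $X_0$, so $\ell_1>0$, and it is bounded below by \eqref{decay}. The claims follow.
\end{proof}

For $h=\sum_{l\in q\Z}h_l(x)e^{ily}$, define $\cP h:\R\to\C^n$ by
\[
(\cP h)_j(X)=e^{-ik_{j,x}X/\e}\,h_{k_{j,y}}(X/\e).
\]
Given $s$ near $\Pi\cM$, we shall first find $v$ and $\lambda$ such that
\begin{equation}\label{forced}
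\cL v-f(v)=\cS(\lambda\Psi),\qquad \Pi\cP v=s .
\end{equation}
The bifurcation equation is then $\lambda=0$.

\subsection{Solutions at infinity and change of variables}

Let $C^i_\eta$ be the space of $C^i$ functions of $X$ whose derivatives of order at most $i$ are $O(e^{-\eta|X|})$, with the weighted supremum norm. Let $\cA_\eta$ be the space of real continuous functions $h=\sum_l h_l(x)e^{ily}$ with
\[
\|h\|_{\cA_\eta}=\sum_{l\in q\Z}\sup_xe^{\eta\e|x|}|h_l(x)|<\infty .
\]
We have $\|h\tilde h\|_{\cA_\eta}\le\|h\|_{\cA_0}\|\tilde h\|_{\cA_\eta}$. The maps $\cS:C^0_\eta\to\cA_\eta$ and $\cP:\cA_\eta\to C^0_\eta$ are bounded uniformly in $\e$. We fix $0<\eta<\min(\eta_0,\frac14)$ with $\eta^2$ below all positive eigenvalues of $-D^{-1}F'(A^\pm)$. The operator
\[
g=(1-D\partial_X^2)^{-1}
\]
acts on the $j$th component by convolution with $e^{-|X|/\sqrt{d_j}}/(2\sqrt{d_j})$. It is bounded from $C^0_\eta$ to $C^2_\eta$.

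For $\varphi\in\mathbb T$, let $H_\varphi^\pm$ be the translate of $H^\pm$ whose critical modes have the phases $\varphi_j$. Thus $H^\pm_\varphi=\cS Z^\pm_\varphi+O(\e^2)$. Let $\chi_\pm(X)$ be smooth, equal to $1$ for $\pm X\ge1$ and to $0$ for $\pm X\le0$. Put
\[
v_\varphi=\sum_\pm\chi_\pm(\e x)H^\pm_\varphi,\qquad U_\varphi=\sum_\pm\chi_\pm Z_\varphi^\pm .
\]
We look for $v$ in the form
\begin{equation}\label{ansatz}
v=v_\varphi+\tilde v,\qquad \tilde v=\cS w+r,\qquad w\in C^1_\eta(\R;\C^n),\quad r\in\cA_\eta .
\end{equation}
The first equation of \eqref{forced} becomes $(1+\cL)\tilde v=\cN$, where
\[
\cN=\tilde v+f(v_\varphi+\tilde v)-\cL v_\varphi+\cS(\lambda\Psi).
\]
With $\cR=(1+\cL)^{-1}-\cS g\cP$, it is therefore enough to solve
\begin{equation}\label{syst}
r=\cR\cN,\qquad w=g\cP\cN,\qquad \Pi\cP v=s .
\end{equation}
Write $\xi=(\varphi,w,\lambda)\in\mathbb T\times C^1_\eta\times\Lambda$ and $Z=U_\varphi+w$. The limit of \eqref{syst} will be $\Phi_0(\xi)=(0,s)$, where
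\[
\Phi_0(\xi)=\Big(w-g\big(w+F(Z)+DU_\varphi''+\lambda\Psi\big),\ \Pi Z\Big)\in C^1_\eta\times\Lambda .
\]
The map $\Phi_0$ is smooth because $F$ is a polynomial and $F(Z^\pm_\varphi)=0$. The equation $\Phi_0(\xi)=(0,s)$ means
\begin{equation}\label{forced0}
-DZ''-F(Z)=\lambda\Psi,\qquad\Pi Z=s .
\end{equation}
Since $\eta<\eta_0$, we may identify $\cM$ with a compact set of points $(\varphi,w,0)$.

\subsection{Properties of the linearized operator}

\begin{lemma}\label{lin}
At each point of $\cM$ the derivative $\Phi_0'$ is an isomorphism. The same holds for the restriction of $\Phi_0$ to functions with values in $\C^I$.
\end{lemma}

\begin{proof}
Let $Z\in\cM$ and $L=-D\partial_X^2-F'(Z)$. Let $\mathcal T$ be the four-dimensional space of derivatives $\dot U$ of $U_\varphi$ with respect to $\varphi$. Since $F'(Z^\pm_\varphi)$ annihilates phase variations, $L\mathcal T\subset C^0_\eta$. In the equation $\Phi_0'(\dot\varphi,\dot w,\dot\lambda)=(b,\dot s)$, put $\zeta=\dot U+\dot w-b$. The equation is then equivalent to
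\[
\zeta\in\mathcal T\oplus C^2_\eta,\qquad L\zeta-\dot\lambda\Psi=b+F'(Z)b,\qquad \Pi\zeta=\dot s-\Pi b .
\]
So it suffices to prove that
\begin{equation}\label{border}
(\zeta,\lambda)\mapsto(L\zeta-\lambda\Psi,\ \Pi\zeta),\qquad(\mathcal T\oplus C^2_\eta)\times\Lambda\to C^0_\eta\times\Lambda,
\end{equation}
is bijective.

\emph{Index.} We use Palmer's theorem \cite{Pa}: if a continuous matrix $\mathsf A(X)$ has hyperbolic limits at $\pm\infty$, then $\partial_X-\mathsf A$ is Fredholm from bounded $C^1$ to bounded $C^0$ functions. Its index is the unstable dimension at $-\infty$, plus the stable dimension at $+\infty$, minus the size of the system. We apply this to $L$, written as a first order system of real size $4n$ and conjugated by $\cosh\eta X$. By Proposition \ref{min}(i) and the choice of $\eta$, both dimensions equal $2n-2$. So $L:C^2_\eta\to C^0_\eta$ has index $-4$, and \eqref{border} has index $0$. The count on $\C^I$ is the same.

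It remains to prove injectivity. Let $L\zeta=\lambda\Psi$ and $\Pi\zeta=0$. The operator $L$ does not couple the components in $I$ with the others, and on a component $j\notin I$ it equals $-d_j\partial_X^2+z$. By minimality, the form $\mathfrak q(\theta)=\int\theta\cdot L\theta$ is nonnegative on compactly supported $\theta$ with values in $\C^I$.

\emph{Components outside $I$.} Take $\theta_7=ie^{i\varphi_7}h$ with $h$ real, and the other components zero. This gives
\begin{equation}\label{pos}
\int\big(d_7h'^2+zh^2\big)\,dX\ \ge\ \int A_7^2h^2\,dX\ \ge0 ,
\end{equation}
which extends to $h\in H^1(\R)$. For $j\notin I$ we have $\int(d_j|\zeta_j'|^2+z|\zeta_j|^2)=0$. By \eqref{dj} and \eqref{pos}, $\zeta_j'=0$, so $\zeta_j=0$.

\emph{Components in $I$.} Let $\omega_R=\omega(\cdot/R)$, where $\omega$ is smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Since $\zeta$ is bounded, as $R\to\infty$,
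\[
\mathfrak q(\omega_R\zeta)=\int\omega_R^2\,\zeta\cdot L\zeta+\int\omega_R'^2\,\zeta\cdot D\zeta\ \longrightarrow\ \lambda\cdot\Pi\zeta=0 .
\]
For compactly supported $\theta$ and large $R$, the Cauchy--Schwarz inequality for $\mathfrak q$ gives $|\int\theta\cdot L\zeta|^2\le\mathfrak q(\theta)\mathfrak q(\omega_R\zeta)$. Hence $L\zeta=0$. Then $\lambda=0$ because $\psi,\psi'$ are independent, and $\zeta=0$ by Lemma \ref{gauge}(i).
\end{proof}

\begin{remark}\label{r:per}
The modes $k_7,k_8$ serve only to obtain \eqref{pos}. One can take $M=1$ and $I=\{1,\dots,6\}$ if $m\le0$, since then $z>0$. One can also do so if, for $q=q_0$, the smallest $d_j$ is attained by some $j\le6$. Then \eqref{pos} holds with this $j$ in place of $7$, and $A_j>0$. An example is the symmetric wall with $(n_1,n_2)=(2,1)$, of misorientation about $21.8^\circ$.
\end{remark}

\section{Estimates for the perturbation}\label{s:est}

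\begin{lemma}\label{green}
The operator $\cR$ has norm $O(\e)$ on $\cA_\eta$.
\end{lemma}

\begin{proof}
By partial fractions, $(1+\cL)^{-1}$ acts on the mode $e^{ily}$ by convolution with
\begin{equation}\label{kernel}
G_l(x)=-\frac{\e}{\kappa^{2}}\operatorname{Im}\frac{e^{-\gamma|x|}}{2\gamma},\qquad \gamma^2=l^2-\frac{1-i\e}{\kappa^{2}},\quad\operatorname{Re}\gamma>0 .
\end{equation}
The values $l=\pm1$ do not occur. For $|l|>1$, $\operatorname{Re}\gamma$ is bounded below uniformly in $l$ and $\e$, so $\int e^{\eta\e|x|}|G_l|\,dx\le C\e$. On these modes $\cS g\cP$ vanishes.

For each of the finitely many $|l|<1$, put $b=\sqrt{1-l^2}$. Then $\gamma=ib+\e/(2b)+O(\e^2)$, and
\[
\Big|G_l(x)-\frac{\e}{2b}\cos(bx)\,e^{-\e|x|/(2b)}\Big|\le C\e^2(1+\e|x|)e^{-\e|x|/3}.
\]
The vectors of $K$ with second component $l$ are $(\pm b,l)$, so the subtracted term is exactly the kernel of $\cS g\cP$ on this mode. The right side, multiplied by $e^{\eta\e|x|}$, has integral $O(\e)$.
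\end{proof}

\begin{lemma}\label{est}
Let $\xi$ range in a bounded set and let $\e$ be small. The equation $r=\cR\cN$ has a unique solution $r(\xi)$ in the unit ball of $\cA_\eta$. It is smooth in $\xi$, and it is $O(\e)$ together with its derivative. With this $r$, the map
\[
\Phi_\e(\xi)=(w-g\cP\cN,\ \Pi\cP v)\in C^1_\eta\times\Lambda
\]
satisfies $\|\Phi_\e-\Phi_0\|+\|\Phi'_\e-\Phi'_0\|\le C\e$.
\end{lemma}

\begin{proof}
All expressions below are polynomial in $(w,r,\lambda)$ and smooth in $\varphi$, and the estimates hold equally for their first derivatives.

The commutator $[\cL,\chi_\pm(\e x)]$ is a third order operator with coefficients $O(\e^{-1})$ supported in $|X|\le1$. On $H^\pm_\varphi-\cS Z^\pm_\varphi=O(\e^2)$ it therefore gives $O(\e)$. For $|k|=1$,
\[
(1+\kappa^2\Delta)\big(\chi(\e x)e^{ik\cdot\x}\big)=e^{ik\cdot\x}\big(1-\kappa^2+2i\e\kappa^2k_x\partial_X+\e^2\kappa^2\partial_X^2\big)\chi .
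\]
Applying this twice and using $1-\kappa^2=O(\e^4)$, we obtain
\[
\cL v_\varphi=\sum_\pm\chi_\pm f(H_\varphi^\pm)-\cS(DU_\varphi'')+O(\e),
\]
with the remainder measured in $\cA_\eta$. Therefore
\[
\cN=\tilde v+\cS(DU_\varphi''+\lambda\Psi)+\big[f(v_\varphi+\tilde v)-f(v_\varphi)\big]+\Big[f(v_\varphi)-\sum_\pm\chi_\pm f(H^\pm_\varphi)\Big]+O(\e).
\]
The first bracket contains a factor $\tilde v$, and the second is supported in $|X|\le1$. So $\cN$ and its derivatives are bounded in $\cA_\eta$, uniformly in $\e$. Lemma \ref{green} and the contraction principle give the statement on $r$.

Replacing $r$ by $0$ and $H^\pm_\varphi$ by $\cS Z^\pm_\varphi$ now changes $\cN$ by $O(\e)$ in $\cA_\eta$. Thus
\begin{align*}
\cN&=\cS(w+DU_\varphi''+\lambda\Psi)+f(\cS Z)-\sum_\pm\chi_\pm f(\cS Z^\pm_\varphi)+O(\e)\\
&=\sum_pb_p(\e x)e^{ip\cdot\x}+O(\e).
\end{align*}
Here $p$ runs over the sums of at most three vectors of $K$, and the $b_p\in C^1_\eta$ do not depend on $\e$. Since $F(Z_\varphi^\pm)=0$, we have $b_{k_j}=(w+DU_\varphi''+\lambda\Psi+F(Z))_j$.

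It follows that $(\cP\cN)_j$ is the sum of $b_{k_j}$, of an $O(\e)$ term in $C^0_\eta$, and of finitely many terms $e^{i\tau X/\e}b_p$ with $\tau=p_x-k_{j,x}\ne0$. For the latter we write
\begin{equation}\label{ibp}
e^{i\tau X/\e}b=\frac{\e}{i\tau}\Big[\big(e^{i\tau X/\e}b\big)'-e^{i\tau X/\e}b'\Big].
\end{equation}
Both $g$ and $g\partial_X$ are bounded from $C^0_\eta$ to $C^1_\eta$, so these terms contribute $O(\e)$ to $g\cP\cN$. In the same way, $\cP v$ is the sum of $Z$, of oscillating terms and of a term which is uniformly $O(\e)$. Then \eqref{ibp} gives $\Pi\cP v=\Pi Z+O(\e)$.
\end{proof}

\section{Bifurcation equation}\label{s:bif}

\subsection{Resolution with respect to $(\varphi,w,\lambda)$}\label{s:res}

Restrict $\Phi_0$ first to $\C^I$-valued functions. It is a local diffeomorphism at each point of the compact set $\cM$ by Lemma \ref{lin}, and it is injective on $\cM$ by Lemma \ref{gauge}(i). Hence it is a diffeomorphism on a neighbourhood of $\cM$. This gives an open set $\Omega\supset\Pi\cM$ and a smooth solution $\xi_0(s)$ of $\Phi_0(\xi)=(0,s)$ on $\Omega$, with $\xi_0(\Pi\cM)=\cM$. Let $Z(s),\lambda_0(s)$ be the corresponding solution of \eqref{forced0}.

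We shrink $\Omega$ so that, on $\Omega$, the map $\xi_0$ is bounded, $\ell$ is smooth, $\ell_1>0$, and $\Phi_0'(\xi_0(s))$ has a uniformly bounded inverse on the full space. By Lemma \ref{est}, the map
\[
\xi\mapsto\xi-\Phi_0'(\xi_0(s))^{-1}\big(\Phi_\e(\xi)-(0,s)\big)
\]
is, for small $\e$, a contraction of a ball of fixed radius about $\xi_0(s)$. Its fixed point $\xi_\e(s)$ is $C^1$ in $s$ by the implicit function theorem, and
\begin{equation}\label{close}
\sup_\Omega\|\xi_\e-\xi_0\|\to0\qquad(\e\to0).
\end{equation}
We denote by $v(s),\lambda_\e(s)$ the resulting solution of \eqref{forced}.

By elliptic regularity, $v(s)$ is smooth in $\x$. For fixed $\e$, interior estimates for $(1+\cL)\tilde v=\cN$ show that $\tilde v$ and $\partial_s\tilde v$, with their spatial derivatives up to order three, are $O(e^{-\eta\e|x|})$, locally uniformly in $s$.

\subsection{Two identities for the force}\label{s:id}

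\begin{lemma}\label{ident}
There is a $C^1$ function $E_\e$ on $\Omega$ with $\nabla E_\e=2\lambda_\e$. Moreover,
\begin{equation}\label{noether}
\lambda_\e(s)\cdot\Pi\cP\,\partial_xv(s)=0\qquad(s\in\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\e$, and write $\iint$ for $\frac{\e q}{2\pi}\int_\R\int_0^{2\pi/q}dy\,dx$. Put
\[
\Theta=(1+\kappa^2\Delta)v,\qquad e(v)=\frac{\Theta^2}{2\e^2}-\int_0^vf,\qquad \mathcal E_R(v)=\iint\omega_R(x)\,e(v).
\]
The definitions give $\iint\cS(\lambda\Psi)\,h=2\lambda\cdot\Pi\cP h$ for real $h$. For large $R$, integration by parts and \eqref{forced} then yield
\begin{equation}\label{var}
\mathcal E_R'(v)\dot v=2\lambda_\e\cdot\Pi\cP\dot v+\frac{\kappa^2}{\e^{2}}\iint\big(2\omega_R'\,\partial_x\Theta+\omega_R''\,\Theta\big)\dot v .
\end{equation}
We use this when $\dot v$ is a derivative of $v(s)$ with respect to $s$ or to $x$. In both cases $\dot v$ is bounded, and as $x\to\pm\infty$ it approaches $\mathbf c_\pm\cdot\nabla H_\varphi^\pm$ exponentially, for some vectors $\mathbf c_\pm$. The term with $\omega_R''$ is $O(1/R)$.

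If $h$ is periodic on the lattice of one crystal, its average in $y$ is periodic in $x$ with mean $\langle h\rangle$. Hence
\begin{equation}\label{avg}
\iint_{\pm x>0}\omega_R'\,h\ \longrightarrow\ \mp\e\langle h\rangle\qquad(R\to\infty).
\end{equation}
By \eqref{stress}, which also holds for $H^+$,
\[
\big\langle\partial_x(1+\kappa^2\Delta)H^\pm\ \mathbf c\cdot\nabla H^\pm\big\rangle=-\big\langle(1+\kappa^2\Delta)H^\pm\ \partial_x(\mathbf c\cdot\nabla H^\pm)\big\rangle=0 .
\]
So the last integral in \eqref{var} tends to $0$, locally uniformly in $s$.

Since $\Pi\cP v(s)=s$, the gradients of the functions $s\mapsto\mathcal E_R(v(s))$ converge locally uniformly to $2\lambda_\e$. The integral of $\lambda_\e\cdot ds$ along every closed curve in $\Omega$ is therefore zero, and $E_\e$ exists.

Finally, $\mathcal E_R'(v)\partial_xv=-\iint\omega_R'\,e(v)$. By \eqref{avg} this tends to $\e\langle e(H^+)\rangle-\e\langle e(H^-)\rangle$, which vanishes because $H^+$ is a rotation of $H^-$. This proves \eqref{noether}.
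\end{proof}

\subsection{Final bifurcation equation}\label{s:fin}

Put $E_0(s)=J(Z(s))$. By \eqref{forced0} and an integration by parts, $\nabla E_0=2\lambda_0$. The function $Z(s)$ is admissible for the minimization problem, so
\[
E_0+\ell^2\ge\sigma\quad\text{on }\Omega .
\]
Equality means that $Z(s)$ is a minimizer and $\ell(s)=0$. It thus holds exactly on $\Pi\cM$.

Cover $\Pi\cM$ by finitely many open balls centred on it, with closures in $\Omega$. Let $O$ be a connected component of their union. Then $O$ meets $\Pi\cM$ and $\partial O$ does not, so
\[
\min_{\partial O}(E_0+\ell^2)>\sigma=\min_{\overline O}(E_0+\ell^2).
\]
Any two points of $\overline O$ are joined in $\overline O$ by a path of bounded length. By \eqref{close} and Lemma \ref{ident}, we can therefore add constants to the $E_\e$ so that $E_\e\to E_0$ uniformly on $\overline O$. For small $\e$, the minimum of $E_\e+\ell^2$ over $\overline O$ is then attained at an interior point $s_\e$, and $\operatorname{dist}(s_\e,\Pi\cM)\to0$. At $s_\e$ we have
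\begin{equation}\label{crit}
\lambda_\e=-\ell\,\nabla\ell .
\end{equation}

It remains to show that $\ell(s_\e)=0$. Since $(\cP\partial_xv)_j=ik_{j,x}(\cP v)_j+\e(\cP v)_j'$, we have
\[
\int\psi\,(\cP\partial_xv)_j\,dX=ik_{j,x}s_j-\e s_j' .
\]
The first term is a phase rotation and leaves $\ell$ unchanged. Thus $\nabla\ell\cdot\Pi\cP\partial_xv=\e\ell_1$. Inserting \eqref{crit} into \eqref{noether} gives $\ell\,\ell_1=0$ at $s_\e$. As $\ell_1>0$, we obtain $\ell(s_\e)=0$, and so $\lambda_\e(s_\e)=0$.

Hence $v_\e=v(s_\e)$ solves \eqref{eq}. The exponential estimate follows from \eqref{ansatz}, since $\tilde v$ is bounded in $\cA_\eta$. Finally, $\xi_\e(s_\e)$ approaches $\cM$ and $r=O(\e)$, which gives the last assertion. This proves Theorem \ref{main} for non-tangential walls.

\subsection{Tangential walls}\label{s:tan}

Now let $1/q_0$ be an integer and $m<0$, and take $q=q_0$. The set $K$ contains $k_*=(0,1)$, for which $d_*=0$. As in \cite{Io}, this mode obeys a fourth order equation. All other $d_j$ are positive. After reflecting $x$ and relabelling, either $k_*$ belongs to neither crystal, or $*=1$. We put $I=\{1,\dots,6\}\setminus\{*\}$.

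\emph{The limit problem.} The equation $F_*(Z)=0$ reads
\[
\Big(|m|+2\sum_{j\ne*}|Z_j|^2+|Z_*|^2\Big)Z_*=Q_*(Z).
\]
It determines $Z_*$ as a smooth function $\Gamma$ of the other amplitudes. The real symmetric matrix $B=-\partial F_*/\partial Z_*$ satisfies $B\ge|m|$. We substitute $Z_*=\Gamma$ in \eqref{red}, in $J$ and in $\Phi_0$. Minimizers in Theorem \ref{main} are understood in this sense.

If $*\ne1$, then $\Gamma$ and its derivative vanish on $\C^I$, and the potential is $V$ restricted to six amplitudes. If $*=1$, the potential is $\min_{Z_1}V$. It is smooth and coercive, has the same minimum points, and depends on $Z_2,Z_3$ only through their moduli. Its Hessian at $A^\pm$ is a Schur complement with respect to $B$, so it is nonnegative with the phase variations as kernel. Also, $\Gamma$ is a positive multiple of $\overline{Z_2Z_3}$.

In both cases the proofs of Proposition \ref{min} and Lemmas \ref{gauge} and \ref{lin} apply to the system with $Z_*$ eliminated. The only change is that $z\ge|m|$ replaces \eqref{pos}. We obtain $\xi_0(s)$ as in Section \ref{s:res}, and complete it by $w_*=\Gamma-U_{\varphi,*}$. By \eqref{forced0}, $w_*$ is bounded in $C^4_\eta$.

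\emph{Estimates.} Put $\delta=\sqrt\e$. On the component $*$ we now use the operator and the norm
\[
g_*=(1+\e^2\partial_X^4)^{-1},\qquad\|w_*\|_*=\|w_*\|_{C^0_\eta}+\delta\|w_*'\|_{C^0_\eta}.
\]
By scaling, $\partial_X^ig_*$ has norm $O(\delta^{-i})$ on $C^0_\eta$ for $i\le2$. For $l=\pm1$, formula \eqref{kernel} has $\gamma^2=i\e(1+O(\e^3))$, while $\kappa=1$ gives exactly the kernel of $\cS g\cP$. So Lemma \ref{green} remains true.

In the proof of Lemma \ref{est} we now have $\|b_p\|_{C^0_\eta}+\delta\|b_p'\|_{C^0_\eta}\le C$. By \eqref{ibp}, the oscillating terms contribute $O(\e/\delta)=O(\delta)$ to every component. Thus $\Phi_\e=\widetilde\Phi_\e+O(\delta)$, with first derivatives, where $\widetilde\Phi_\e$ is given by the formula for $\Phi_0$ with all $n$ components and the new $g_*$. The second derivative of $\widetilde\Phi_\e$ is uniformly bounded on bounded sets. Since $w_*-g_*w_*=\e^2g_*w_*''''$, we also have $\widetilde\Phi_\e(\xi_0(s))=(0,s)+O(\e^2)$.

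\emph{Uniform invertibility.} Along $Z(s)$ the matrix $B(X)$ is bounded, Lipschitz and uniformly positive. For fixed $X'$, the Green matrix of $\e^2\partial_X^4+B(X')$ is $\delta^{-1}\mathsf G((X-X')/\delta,X')$. The matrix $\mathsf G$ and its first derivatives decay exponentially in the first argument, uniformly in $X'$, and $\int\mathsf G(t,X')\,dt=B(X')^{-1}$. The integral operator $T$ with this kernel is therefore uniformly bounded from $C^0_\eta$ to the norm $\|\cdot\|_*$, and
\[
(\e^2\partial_X^4+B)T=1+O(\delta)\ \text{ on }C^0_\eta,\qquad\|T\beta-B^{-1}\beta\|_{C^0_\eta}\le C\delta\|\beta\|_{C^1_\eta}.
\]
The operator $\e^2\partial_X^4+B$ is injective by positivity. So it is invertible, and its inverse satisfies the same two bounds as $T$.

Now consider $\widetilde\Phi_\e'(\xi_0(s))\dot\xi=(b,\dot s)$, and let $\dot\xi^\circ$ collect the unknowns other than $\dot w_*$. The row $*$ reads
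\[
\dot w_*=b_*+(\e^2\partial_X^4+B)^{-1}\big((1-B)b_*+\beta\big).
\]
Here $\beta$ is the variation of $F_*(Z)$ caused by $\dot\xi^\circ$, and $\|\beta\|_{C^1_\eta}\le C\|\dot\xi^\circ\|$. Hence $\|\dot w_*\|_*\le C(\|b_*\|_*+\|\dot\xi^\circ\|)$ and
\[
\|\dot w_*-B^{-1}\beta\|_{C^0_\eta}\le C\big(\|b_*\|_*+\delta\|\dot\xi^\circ\|\big).
\]
The other rows depend boundedly on $\dot w_*\in C^0_\eta$. With $\dot w_*=B^{-1}\beta$ they form the linearization of the eliminated problem, which is invertible. A Neumann series now shows that $\widetilde\Phi'_\e(\xi_0(s))$ has a uniformly bounded inverse.

Using this inverse in the contraction of Section \ref{s:res} gives $\xi_\e=\xi_0+O(\delta)$. Sections \ref{s:id} and \ref{s:fin} then apply unchanged. The proof of Theorem \ref{main} is complete.

\appendix
\section{Appendix}

\subsection{The periodic solution at infinity}\label{a:hex}

We prove Lemma \ref{hex}. We work in the Sobolev space of order $8$ of real functions with modes in $\Z k_1+\Z k_2$ which are invariant under rotation by $\pi/3$. Let $\mathcal Q$ be the projection that removes the six modes of length one. Put
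\[
h_0=2\sum_{j\le3}\cos(k_j\cdot\x),\qquad H=\alpha h_0+\e^2h_1,\qquad h_1=\mathcal Qh_1,\qquad\kappa^2=1-\e^4\tau .
\]
Equation \eqref{eq}, together with $\langle(1+\kappa^2\Delta)H\,\Delta H\rangle=0$, becomes
\begin{align*}
\e^6\tau^2\alpha&=\langle f(H)e^{-ik_1\cdot\x}\rangle,\\
(1+\kappa^2\Delta)^2h_1&=\mathcal Qf(H),\\
6\alpha^2\tau&=\langle(1+\kappa^2\Delta)h_1\,\Delta h_1\rangle .
\end{align*}
At $\e=0$ the first equation is $m\alpha+\alpha^2-5\alpha^3=0$, and $a$ is a simple root. The operator $(1+\Delta)^2$ is invertible on the range of $\mathcal Q$. So at $\e=0$ the system is triangular and nondegenerate in $(\alpha,h_1,\tau)$, and the implicit function theorem applies with the parameter $\e^2$. Smoothness follows by elliptic regularity. The matrix in \eqref{stress} is symmetric and invariant under rotation by $\pi/3$, hence scalar. Its trace is zero, so it vanishes.

\subsection{Minimizing heteroclinics}\label{a:min}

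We prove Proposition \ref{min}.

\emph{Minima of $V$.} Replacing each $Z_j$ by its modulus increases neither $V$ nor $J$. For $A\in\R^I$ with nonnegative components, define $C_j\ge0$ by
\[
C_1^2=A_1^2+A_4^2+A_7^2+A_8^2,\qquad C_2^2=A_2^2+A_5^2,\qquad C_3^2=A_3^2+A_6^2 .
\]
This preserves $\rho$. Moreover $\sum C_j^4\ge\sum A_j^4$, and $C_1C_2C_3\ge A_1A_2A_3+A_4A_5A_6$ by the Cauchy--Schwarz inequality. Hence $V(C,0)\le V(A)$.

The function $V(C,0)$ is coercive. At a minimum point, $C_1(z-C_1^2)=C_2C_3$, and cyclically. There are three cases.
\begin{itemize}
\item If one component vanishes, then two do. Either $V=0$, or $m>0$ and $V=-m^2/2$ (rolls).
\item If all components are positive, the $C_j^2$ are roots of $t^2-zt+C_1C_2C_3$. Suppose they are not all equal, say $C_1\ne C_2=C_3$. The product of the roots gives $C_1=1$, and their sum gives $m=1+3C_2^2$. Then $V=-m^2/2+(m-1)^2/6$, which exceeds the value for rolls.
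\item If all are equal and positive, their common value is $a$. Indeed the other root of $5\alpha^2-\alpha=m$, when positive, is a local maximum along the diagonal. Then $V=V_0=a^3-\frac{15}2a^4$.
\end{itemize}
By \eqref{range} we have $V_0<0$, and for $m>0$ also $V_0+\frac12m^2=\frac12a^2(10a^2-8a+1)<0$. So $C=(a,a,a)$ is the only nonnegative minimum point. If $V(A)=V_0$, equality in the two inequalities above forces $A_1A_4=0$ and $A_1A_2A_3+A_4A_5A_6=a^3$, with all $A_j\le a$. Thus $A=A^\pm$.

\emph{The Hessian.} At $A^-$ we have $z=a^2+a$. On the real parts of $Z_1,Z_2,Z_3$, the matrix $-F'(A^-)$ has the positive eigenvalues $10a^2-a$ and $2a-2a^2$ (twice). On their imaginary parts it has the eigenvalues $3a,0,0$, and the kernel consists of the vectors with sum zero. On all other components it equals $a^2+a$. The same holds at $A^+$ and, by phase invariance, at $Z^\pm_\varphi$. This proves (i).

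\emph{Existence.} The argument is the standard one for two wells; see for instance \cite{AF}. Fix a small $r_0$ such that $V$ is uniformly convex on the real balls $|A-A^\pm|\le r_0$. Take a nonnegative minimizing sequence, translated so that
\begin{equation}\label{norm}
|A(X)-A^-|\le r_0\ \text{ for }X\le0,\qquad|A(0)-A^-|=r_0 .
\end{equation}
Each member has energy at least some $c_1>0$ on $(-\infty,0)$. A subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly to a function $A$ with $J(A)\le\sigma$. Since $A$ is uniformly continuous and has finite energy, it tends to one of the wells at each end. At $-\infty$ this well is $A^-$.

Suppose it were $A^-$ at $+\infty$ too. Choose $X_1>0$ with $A(X_1)$ close to $A^-$. On $(-\infty,X_1)$, replace each member of the sequence by the constant $A^-$ followed by a linear interpolation of unit duration. For late members this saves at least $c_1/2$, which is impossible. So $A$ is a minimizer.

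\emph{Structure.} Minimizers solve \eqref{red}. For a nonnegative one, $d_jA_j''\le(z-A_j^2)A_j$. By the strong maximum principle each $A_j$ is positive or identically zero, and the limits exclude the latter for $j\le6$. For any minimizer $Z$, the vector $A$ of its moduli is also a minimizer. Writing $Z_j=e^{i\varphi_j(X)}A_j$, we find that $J(Z)-J(A)=0$ is the integral of
\[
\sum_jd_jA_j^2\varphi_j'^2+2\sum_{j\in\{1,4\}}A_jA_{j+1}A_{j+2}\big(1-\cos(\varphi_j+\varphi_{j+1}+\varphi_{j+2})\big).
\]
This proves (ii).

\emph{Compactness and decay.} Consider the nonnegative minimizers satisfying \eqref{norm}. The existence argument shows that every sequence of them has a subsequence converging to one of them. By \eqref{red} the convergence holds in $C^1_{\rm loc}$. The limit has the full energy $\sigma$, so the energy in $|X|\ge X_1$ tends to zero uniformly over the family as $X_1\to\infty$. Hence $|A-A^\pm|\le r_0$ for $\pm X\ge X_1$, with a uniform $X_1$.

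There, by convexity, the bounded function $h=(A-A^\pm)\cdot D(A-A^\pm)$ satisfies $h''\ge(A-A^\pm)\cdot\nabla V(A)\ge c_2h$ with $c_2>0$. So $h$ decays exponentially, and \eqref{red} gives the same for $A'$. Adding the constant phases proves (iii).

\end{document}
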